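\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
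\newcommand{\frn}{\mathfrak{n}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{Contact Loci in Wedge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The aim of this paper is to carry the birational description of contact
loci from arcs to \emph{wedges}, that is, to formal arcs in two variables.
We show that the codimension of every irreducible component of a contact
locus of wedges is an intersection number on a sufficiently high
resolution. The part played for arcs by the relative canonical divisor is
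taken over by the relative second Chern character. The same method gives
the dimensions of all the doubly iterated jet schemes of a normal crossing
divisor, and with them the growth rate of the log canonical thresholds of
its jet schemes.

Let $X$ be a smooth quasi-projective complex variety of dimension $d$, and
let $Y\subset X$ be the subscheme defined by a non-zero proper ideal
$\fra$. Put $R=\CC[[s,t]]$, $\frn=(s,t)$ and $S=\Spec R$. A wedge on $X$
is a morphism $\gamma:S\to X$. For an $\frn$-primary ideal $I$ one has the
jet schemes
\[
Y_I=\Hom(\Spec R/I,Y)\ \subseteq\ X_I=\Hom(\Spec R/I,X),
\]
and $X_I$ is smooth of dimension $d\cdot\ell(R/I)$. If $I=(s^p,t^q)$, then
$Y_I$ is the iterate $(Y_{p-1})_{q-1}$ of the usual jet construction.
Taking instead $I=\frn^m$, with $m\geq1$, leads to the \emph{contact locus}
\[
\Cont^{\geq m}(\fra)=\{\gamma:S\to X\mid\gamma^*\fra\subseteq\frn^m\}.
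\]
It is the inverse image of $Y_{\frn^m}$. Its irreducible components and
their codimensions are by definition those of $Y_{\frn^m}$ in $X_{\frn^m}$.

Consider a log resolution $\mu:X'\to X$ of $\fra$. Thus $\mu$ is projective
and birational, $X'$ is smooth and carries a simple normal crossing divisor
$E=\sum E_i$ containing the exceptional locus, and
$\fra\cdot\OO_{X'}=\OO_{X'}(-\sum r_iE_i)$. Write $K_{X'/X}=\sum k_iE_i$.
Building on work of Denef and Loeser \cite{DL}, Ein, Lazarsfeld and
Musta\c{t}\u{a} \cite{ELM} proved that each component of a contact locus of
arcs comes from the arcs on $X'$ with prescribed orders $\nu_i$ along the
$E_i$, and has codimension $\sum\nu_i(k_i+1)$. This explains
Musta\c{t}\u{a}'s formula \cite{Mu2}, \cite[\S4]{Mu3}
\begin{equation}\label{Mustata}
\lct(X,Y)=\min_m\frac{\codim(Y_m,X_m)}{m+1}
=\lim_{m\to\infty}\frac{\codim(Y_m,X_m)}{m+1}.
\end{equation}
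The problem of understanding the dimensions of the schemes $Y_I$ was raised
in \cite{Mu3}. By \eqref{Mustata}, it includes that of finding the log
canonical thresholds of the jet schemes $Y_m$ themselves.

The new difficulty is that a wedge lifts to $X'$ only after its source has
been blown up. Call $\gamma$ \emph{admissible} for $\mu$ if its image is
not contained in $\mu(E)$, and if it maps $S\setminus\{0\}$ into the open
set over which $\mu$ is an isomorphism. Blow up the closed point of $S$,
and then resolve minimally the rational map to $X'$. This produces
morphisms
\[
\pi:S'\lra S,\qquad\gamma':S'\lra X'.
\]
Let $G_i$ be the $\pi$-exceptional part of the divisor $\gamma'^*E_i$. Let
$\varphi$ be the number of centers blown up that lie on exactly one
exceptional curve. We set
\begin{equation}\label{delta}
\delta_\mu(\gamma)=\chi\big(\gamma'^*(\mu^*T_X/T_{X'})\big)
+\sum_i\chi\big(\OO_{G_i}(\gamma'^*E_i)\big)-\varphi.
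\end{equation}
Write $K=K_{S'/S}$, and let $\ch_2(X'/X)$ be the degree two part of the
localized Chern character of $T_{X'}\to\mu^*T_X$ (see
\cite[Chapter~18]{Fu}). Then Riemann--Roch turns \eqref{delta} into
\[
\deg\gamma'^*\ch_2(X'/X)-\tfrac12K\cdot\gamma'^*K_{X'/X}
+\sum_iG_i\cdot\big(\gamma'^*E_i-\tfrac12(G_i+K)\big)-\varphi.
\]
We say that $\mu$ \emph{dominates} a log resolution $\mu_0$ if it factors
through $\mu_0$, and if $E$ contains the inverse image of the normal
crossing divisor of $\mu_0$.

Our first main result holds for an arbitrary ideal.

\begin{theoremalpha}\label{ThmA}
\textup{(i)} If $\gamma\in\Cont^{\geq m}(\fra)$ is admissible for a log
resolution $\mu$, then $\gamma$ lies on a component of
$\Cont^{\geq m}(\fra)$ of codimension at most $\delta_\mu(\gamma)$.

\textup{(ii)} For every irreducible component $C$ of $\Cont^{\geq m}(\fra)$
there is a log resolution $\mu_0$ with the following property. Whenever
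$\mu$ dominates $\mu_0$, there is an admissible $\gamma\in C$, lying on no
other component, such that
\[
\codim(C)=\delta_\mu(\gamma).
\]
\end{theoremalpha}

\begin{corollaryalpha}\label{CorB}
Given $m$, every sufficiently high log resolution $\mu$ satisfies
\[
\codim(Y_{\frn^m},X_{\frn^m})=\min_\gamma\delta_\mu(\gamma),
\]
the minimum being over the admissible wedges in $\Cont^{\geq m}(\fra)$.
\end{corollaryalpha}

In contrast with the case of arcs, part (ii) can fail on a given log
resolution, because the $E_i$ may contain rational curves that do not move
(Example~\ref{quartic}).

The ideals $(s^p,t^q)$ are not integrally closed in general, so valuations
do not detect membership in them. The iterated jet schemes are therefore
subtle even when $Y$ is a normal crossing divisor, or the point $x^2=0$ on
a line. Our second main result settles this case.

\begin{theoremalpha}\label{ThmC}
Let $Y\subset X=\AAA^d$ be defined by $x_1^{e_1}\cdots x_d^{e_d}$, with all
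$e_i\geq1$, and let $I=(s^p,t^q)$. Then
\[
\codim(Y_I,X_I)=\min\Big\{\sum_i\ell(R/J_i)
+\ell\big((J_1^{e_1}\cdots J_d^{e_d}+I)/I\big)\Big\},
\]
where the $J_i$ run over the integrally closed monomial ideals of finite
colength. Moreover
\[
\lct(X_m,Y_m)=\frac{2(m+1)}{1+e_1^2+\cdots+e_d^2}+O(1),
\]
and the error term is non-negative.
\end{theoremalpha}

Thus the jet schemes detect the Euclidean norm of $(e_1,\dots,e_d)$, whereas
$\lct(X,Y)$ detects its largest entry. We complement this with a lower
bound valid for all singularities, and with an exact asymptotic formula on
surfaces.

\begin{theoremalpha}\label{ThmD}
Let $c=\lct(X,Y)$. Then
\[
\codim\Cont^{\geq m}(\fra)\geq\frac{c^2m^2}{2d},\qquad
\lct(X_m,Y_m)\geq\frac{c^2(m+1)}{2d}.
\]
If $d=2$, then
\[
\lim_{m\to\infty}\frac{2\codim\Cont^{\geq m}(\fra)}{m^2}
=\inf_w\frac{w_1^2+w_2^2}{w(\fra)^2},
\]
where $w$ runs over the non-trivial valuations that are monomial, with
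weights $w_1,w_2\geq0$, in some local coordinates on $X$.
\end{theoremalpha}

The first inequality is asymptotically an equality for the powers of a
maximal ideal.

These results fall short of the one-variable theory in two respects. The
resolution in Corollary~\ref{CorB} is allowed to depend on $m$, and we do
not decide whether the growth rates of the codimensions are always
rational. Also, we compute the growth rate of $\lct(X_m,Y_m)$ only for
normal crossing divisors.

Wedges were introduced by Lejeune-Jalabert \cite{LJ} in connection with the
Nash problem, and they are central to its solution for surfaces \cite{FP}.
The schemes $Y_{\frn^m}$ of monomial subschemes were studied by Yuen
\cite{Yu}. Our arguments adapt two familiar principles from the theory of
rational curves \cite{Ko}: Mori's lower bound for the dimension of a space
of maps, and the freeness of the general member of a covering family. The
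toroidalization theorem of Abramovich, Denef and Karu \cite{ADK} lets us
apply the second principle to all the exceptional curves of $S'$ at once.
We then show that every remaining obstruction is removed by moving the
centers of the blow-ups.

Section 1 contains preliminaries on infinitely near points and
toroidalization. Theorem~\ref{ThmA} is proved in \S2, and
Theorems~\ref{ThmC} and~\ref{ThmD} in \S3.

\section{Infinitely near points}

We gather here a few facts about a composition $\pi:S'\to S$ of point
blow-ups. We always assume that it starts with the blow-up $S_1\to S$ of
the origin, whose exceptional curve we call $F_0$. Let $F=\sum F_j$ be the
reduced exceptional divisor on $S'$. A center other than the origin is
\emph{free} if it lies on exactly one exceptional curve, and $\varphi$
denotes the number of free centers. The surface $S'$ arises by base change
from a blow-up of $\AAA^2$, and tangent bundles are pulled back from there.

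\begin{lemma}\label{vanishing}
Let $\cG$ be a coherent sheaf on $S'$ whose global sections generate it at
the generic point of every $F_j$. Then $H^1(S',\cG)=0$.
\end{lemma}

\begin{proof}
There is a map $\OO_{S'}^{\oplus k}\to\cG$ whose cokernel has support finite
over $S$, hence affine. The image has no $H^1$, since $H^1(\OO_{S'})=0$ and
$H^2$ vanishes on all coherent sheaves.
\end{proof}

For $0\neq h\in R$, let $Z_h$ be the exceptional part of the divisor of
$\pi^*h$, and put $L_h=\OO_{S'}(-Z_h)$. The section $h$ and
Lemma~\ref{vanishing} show that $H^1(L_h)=0$. Riemann--Roch on $Z_h$ then
gives the classical Hoskin--Deligne formula
\begin{equation}\label{HD}
\ell(h):=\ell\big(R/H^0(L_h)\big)=\chi(\OO_{S'}/L_h)
=\sum_o\binom{m_o(h)+1}{2}.
\end{equation}
Here $o$ runs over the centers, and $m_o(h)$ is the multiplicity at $o$ of
the strict transform of $h$. Note that $Z_h\geq Z_{h'}$ implies
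$\ell(h)\geq\ell(h')$.

Put $\Theta=T_{S'}(-\log F)$, and let $\cA=\frn\cdot\pi^*T_S$ be the
pull-back of $T_{S_1}(-\log F_0)$. The bundle $\cA$ is globally generated
and contains $\Theta$.

\begin{lemma}\label{free}
We have $h^0(\cA/\Theta)=\varphi$ and $h^1(\cA/\Theta)=0$.
\end{lemma}

\begin{proof}
The vanishing follows from Lemma~\ref{vanishing}. We compute $\chi$ by
induction, starting from $\Theta=\cA$ on $S_1$. Pulling back an inclusion of
bundles by a point blow-up does not change the Euler characteristic of the
cokernel. If the center lies on two exceptional curves, the new $\Theta$ is
the pull-back of the old one. At a free center choose coordinates $u,w$ with
$F=\{u=0\}$, so that $\Theta=\langle u\partial_u,\partial_w\rangle$. The new
$\Theta$ is generated by $u\partial_u$, $u\partial_w$ and $w\partial_w$. Its
cokernel in the pull-back of the old one is $\OO_{\PP^1}$, so $\chi$
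increases by one.
\end{proof}

Let each free center move along the exceptional curve containing it, while
each of the other centers stays at the corresponding intersection point. In
this way one gets a smooth pointed variety $(P,p_0)$ of dimension $\varphi$,
carrying a family of surfaces $S'_p$ with $S'_{p_0}=S'$. Every divisor $G$
supported on $F$ extends to a relative divisor $G_p$.

More generally, let $\cS'\to T$ be such a family over any smooth base, with
exceptional divisor $\cF=\sum\cF_j$ and with fibre $S'$ over $\tau\in T$.
There is an exact sequence
\begin{equation}\label{lift}
0\lra\Theta\lra T_{\cS'}(-\log\cF)|_{S'}\lra T_\tau T\otimes\OO_{S'}\lra0.
\end{equation}
So a tangent vector to $T$ lifts locally on $S'$ to a logarithmic vector
field, uniquely modulo $\Theta$.

We will need the following result, which extends a theorem of \cite{AK}.

\begin{theoremnn}[Abramovich, Denef and Karu, {\cite[Theorem 1.1]{ADK}}]
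Let $g:V\to X$ be a dominant morphism of complex varieties, and let
$Z\subsetneq V$ be closed. There are projective birational morphisms
$V_0\to V$ and $X_0\to X$ from smooth varieties, and simple normal crossing
divisors $D_0\subset V_0$ and $B_0\subset X_0$, such that $D_0$ contains the
inverse image of $Z$ and $g$ lifts to a toroidal morphism
$(V_0,D_0)\to(X_0,B_0)$.
\end{theoremnn}

\begin{lemma}\label{toroidal}
With this notation, let $\mu:X'\to X$ be a log resolution that factors
through $X_0$, with $E$ containing the inverse image of $B_0$. Then there
are a smooth variety $V'$, proper and birational over $V$, a normal crossing
divisor $D\subset V'$ containing the inverse image of $Z$, and a lift
$g':V'\to X'$ of $g$ inducing a surjection
\[
T_{V'}(-\log D)\lra g'^*T_{X'}(-\log E).
\]
\end{lemma}

\begin{proof}
In characteristic zero a dominant toroidal morphism is log smooth. Its base
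change to $(X',E)$, in the category of fine saturated log schemes, is again
log smooth \cite{Ka1}. The source of this base change is therefore log
regular. It is proper over $V_0$. It is also birational to $V_0$, because
the dense open set where its log structure is trivial is an open subset of
$V_0$. A subdivision resolves its singularities without affecting log
smoothness \cite[\S10]{Ka2}.
\end{proof}

\section{Contact loci and resolutions}

In this section we prove Theorem~\ref{ThmA}. Fix a log resolution $\mu$ and
an admissible wedge $\gamma$. Choose local coordinates at $\gamma(0)$, so
that $\pi^*\gamma^*T_X=\OO_{S'}^{\oplus d}$. Since $E$ has simple normal
crossings, $T_{X'}$ surjects onto $\bigoplus\OO_{E_i}(E_i)$. We may
therefore define $\cE$ by the exact sequence
\[
0\lra\cE\lra\gamma'^*T_{X'}\lra\bigoplus_i\OO_{G_i}(\gamma'^*E_i)\lra0.
\]
Concretely, if $y_i$ and $g_i$ are local equations of $E_i$ and $G_i$, then
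$\cE$ consists of the vector fields $\xi$ along $\gamma'$ with
$\xi(y_i)\in(g_i)$. It contains $d\gamma'(\Theta)$. It also contains
$\gamma'^*T_{X'}(-\log E)$, and agrees with this sheaf at the generic point
of each $F_j$.

By admissibility, $d\mu$ embeds $\cE$ in $\OO_{S'}^{\oplus d}$ with cokernel
supported on $F$. The cokernel has no $H^1$, and its Euler characteristic
is $\delta_\mu(\gamma)+\varphi$. Hence
\begin{equation}\label{colength}
\ell\big(R^{\oplus d}/H^0(\cE)\big)=\delta_\mu(\gamma)+\varphi-h^1(\cE).
\end{equation}

As $X$ is smooth, $\mu$ is the blow-up of an ideal $\frb$ such that
$\frb\cdot\OO_{X'}=\OO_{X'}(-\sum b_iE_i)$, with $\sum b_iE_i$ exceptional.
The ideal $\gamma^*\frb$ has finite colength, and $S'\to S_1$ is its minimal
principalization.

\begin{proof}[Proof of Theorem~\ref{ThmA}\,\textup{(i)}]
Choose $N\geq m$ with $\frn^NR^{\oplus d}\subseteq H^0(\cE)$. For a local
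Artin $\CC$-algebra $B$, let $\mathcal{D}(B)$ be the set of pairs $(p,\xi)$
of the following kind.
\begin{itemize}
\item $p$ is a $B$-point of $P$ centered at $p_0$.
\item $\xi$ is a $d$-tuple of polynomials in $s,t$ of degree less than $N$,
with coefficients in the maximal ideal of $B$.
\item The $B$-wedge $\gamma+\xi$ lifts to a deformation
$\gamma'_B:S'_p\to X'$ of $\gamma'$ that maps each $G_{i,p}$ into $E_i$.
\end{itemize}
The lift is unique, since the complement of the exceptional divisor is
schematically dense. Lifts glue over fibre products of Artin rings. So
$\mathcal{D}$ is pro-represented by a closed formal subscheme of
$P\times X_{\frn^N}$. Its tangent space relative to $P$ is isomorphic to
$H^0(\cE)/\frn^NR^{\oplus d}$.

We claim that $H^1(\cE)$ is an obstruction space relative to $P$. Consider a
small extension $B'\to B$ and a lift $p'$ of $p$. Locally
$\gamma_B'^*y_i=g_{i,p}w_i$. We extend $\gamma'_B$ locally by lifting the
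$w_i$ and the remaining coordinates, and two such extensions differ by a
section of $\cE$. If the resulting class in $H^1(\cE)$ vanishes, we obtain a
map $S'_{p'}\to X'$. It descends to a $B'$-wedge on $X$, because
$H^0(\OO_{S'_{p'}})=B'[[s,t]]$. The terms of degree at least $N$ can then be
removed by adding a section of $\cE$. This proves the claim.

The standard estimate (see \cite[I.2]{Ko}) and \eqref{colength} now give
\[
\dim\mathcal{D}\geq\varphi+\ell\big(H^0(\cE)/\frn^NR^{\oplus d}\big)-h^1(\cE)
=\dim X_{\frn^N}-\delta_\mu(\gamma).
\]
The coefficient of $F_0$ in $\sum r_iG_i$ is at least $m$, so
$(\gamma+\xi)^*\fra\subseteq\frn^mB[[s,t]]$. Thus $\mathcal{D}$ maps into the
inverse image of $Y_{\frn^m}$ in $X_{\frn^N}$. It remains to show that this
map is finite, or equivalently that its fibre $\xi=0$ has dimension zero.

Otherwise the fibre contains a non-constant $\CC[[\epsilon]]$-point $p$. On
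$S'_p$, the ideal $\gamma^*\frb$ generates $\OO(-\sum b_iG_{i,p})$ modulo
every power of $\epsilon$. By Krull's intersection theorem and the
properness of the exceptional divisor, the same is true over
$\CC((\epsilon))$. So the generic surface of the family principalizes
$\gamma^*\frb$, using the same number of blow-ups of $S_1$ as the minimal
principalization. Its centers are therefore exactly the base points of
$\gamma^*\frb$, and these are defined over $\CC$. Hence $p$ is constant, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}\,\textup{(ii)}]
We first represent $C$ by an algebraic family. Choose an open subset of $X$
that contains the center of a general wedge in $C$ and has an \'etale map to
$\AAA^d$. Let $T$ be a smooth dense open subset of the image of $C$ in
$X_{\frn^{m+1}}$, lying over this open set and meeting no other component.
Represent each $\tau\in T$ by the wedge $\gamma_\tau$ whose coordinates are
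polynomials of degree at most $m$. These wedges come from a morphism
$\ev:\cS\to X$, where $\cS$ is an \'etale neighbourhood of $T\times\{0\}$ in
$T\times\AAA^2$. The terms of degree $m$ are unconstrained, so $\ev$ is
smooth away from the zero section.

Let $V$ be the blow-up of $\cS$ along the zero section, with exceptional
divisor $Z$. Apply the toroidalization theorem to $V\to X$. Take for $\mu_0$
a log resolution of $\fra$ that factors through $X_0$ and whose divisor
contains the inverse image of $B_0$. Let $\mu$ dominate $\mu_0$, and let
$(V',D)$ be as in Lemma~\ref{toroidal}.

The zero locus of $\frb$ has codimension at least two. The smoothness of
$\ev$ therefore shows that $\gamma_\tau$ is admissible for general $\tau$.
We spread out from the geometric generic point, replacing $T$ by a variety
\'etale over it. The surfaces attached to the $\gamma_\tau$ then form a
family $\cS'\to T$ as in \S1, with a morphism $\ev':\cS'\to X'$, and the
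coefficients of the $G_i$ are constant.

The generic fibre of $V'\to T$ is a smooth surface mapping to $X'$, so it
dominates the generic fibre of $\cS'$. Hence each $\cF_j$ appears as a
divisor on $V'$. It lies over $Z$, so it is a component of $D$. It follows
that
\begin{equation}\label{submersive}
T_{\cS'}(-\log\cF)\lra\ev'^*T_{X'}(-\log E)
\end{equation}
is surjective at the generic point of every $\cF_j$. We now fix a general
$\tau$ and put $\gamma=\gamma_\tau$. Then \eqref{submersive} is surjective
at the generic point of every $F_j\subset S'$.

Consider the sheaf
\[
\cT=\operatorname{coker}\big((d\pi,d\gamma'):\Theta\lra\cA\oplus\cE\big).
\]
It sits in an exact sequence
\begin{equation}\label{seqT}
0\lra\cE\lra\cT\lra\cA/\Theta\lra0.
\end{equation}
The rule $(a,\xi)\mapsto d\mu(\xi)-d\gamma(a)$ defines an $\OO_{S'}$-linear
map $\rho:\cT\to\OO_{S'}^{\oplus d}$, which extends the inclusion of $\cE$.

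Given $\partial\in T_\tau T$, choose local logarithmic lifts
$\tilde\partial$ as in \eqref{lift}. The images of $\tilde\partial$ under the
maps from $\cS'$ to $\AAA^2$ and to $X'$ lie in $\cA$ and in $\cE$. They glue
to a global section of $\cT$, and $\rho$ takes this section to the derivative
$\partial\gamma_\tau\in R^{\oplus d}$. By \eqref{submersive}, these sections
together with those of $\cA$ generate $\cT$ at the generic point of every
$F_j$. Lemma~\ref{vanishing} yields $H^1(\cT)=0$.

By \eqref{seqT} and Lemma~\ref{free}, the quotient $H^0(\cT)/H^0(\cE)$ has
length $\varphi-h^1(\cE)$. In view of \eqref{colength}, the $R$-module
$M=\rho(H^0(\cT))$ satisfies
\[
\ell(R^{\oplus d}/M)\geq\delta_\mu(\gamma).
\]
On the other hand $M$ contains $T_\tau T$, and in particular all $d$-tuples
of forms of degree $m$. Being an $R$-module, it contains
$\frn^mR^{\oplus d}$. Therefore
\[
\codim(C)=\codim\big(T_\tau T,(R/\frn^{m+1})^{\oplus d}\big)
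\geq\ell(R^{\oplus d}/M)\geq\delta_\mu(\gamma).
\]
Since $C$ is the only component through $\gamma$, part (i) gives the
opposite inequality.
\end{proof}

Corollary~\ref{CorB} follows, because there are finitely many components.

\begin{remark}
Suppose that $T_{X'}(-\log E)$ is globally generated, as happens for a toric
resolution of a monomial ideal. Then Lemma~\ref{vanishing} applies to $\cT$
without any appeal to \eqref{submersive}. In this case the single resolution
$\mu$ computes the codimensions of all components, for all $m$.
\end{remark}

\begin{example}\label{quartic}
Let $Y\subset\AAA^4$ be the cone over a smooth quartic surface containing a
line, and let $m=5$. A wedge centered at the origin lies in
$\Cont^{\geq5}(\fra)$ exactly when its linear part maps $\CC^2$ into $Y$. The
wedges whose linear part maps into the cone over the line form a locus of
codimension $8$. This locus is a component, since the line does not move and
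the wedges centered away from the origin have codimension $15$. The blow-up
$\mu$ of the origin is a log resolution. For a general $\gamma$ in our
component, $S'=S_1$ and $\delta_\mu(\gamma)=4+\chi(\OO_{\PP^1}(4))=9$.
\end{example}

\section{Log canonical thresholds of jet schemes}

We turn to Theorems~\ref{ThmC} and~\ref{ThmD}. Write $c(p,q)$ for the
codimension of $Y_I$ in $X_I$ when $I=(s^p,t^q)$. By \eqref{Mustata},
\begin{equation}\label{lctjets}
\lct(X_{p-1},Y_{p-1})=\min_q\frac{c(p,q)}{q}
=\lim_{q\to\infty}\frac{c(p,q)}{q}.
\end{equation}
Apply the formula of \cite{ELM} to the pair $(X_{p-1},Y_{p-1})$, and multiply
the contact orders $\nu_i$ by $k$. Using also the symmetry in $p$ and $q$,
one finds
\begin{equation}\label{divisible}
c(p,kq)\leq k\cdot c(p,q),\qquad c(kp,q)\leq k\cdot c(p,q).
\end{equation}

\medskip
\noindent\textit{Normal crossing divisors.}
Let $f=x_1^{e_1}\cdots x_d^{e_d}$ and $I=(s^p,t^q)$. The condition
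$f(x)\in I$ means that $f(x)=s^py+t^qz$ for some $y,z\in R$. The idea is to
run the argument of \S2 on the surface that resolves the pencil spanned by
$s^py$ and $t^qz$.

\begin{proposition}\label{exact}
We have
\[
c(p,q)=\min\Big\{\sum_i\ell(R/J_i)
+\ell\big((J_1^{e_1}\cdots J_d^{e_d}+I)/I\big)\Big\},
\]
the minimum being over integrally closed monomial ideals of finite colength.
\end{proposition}

\begin{proof}
On the linear space $J_1\times\cdots\times J_d$, the condition $f(x)\in I$
amounts to $\ell((\prod J_i^{e_i}+I)/I)$ equations, which $x=0$ satisfies.
This gives the inequality $\leq$. For the converse, fix a component $C$ of
$Y_I$. We proceed in four steps.

\smallskip
\emph{Step 1: the family.}
Represent the points of the inverse image of $C$ in $X_{\frn^{p+q}}$ by
$d$-tuples $x$ of polynomials of degree less than $p+q$. The terms of degree
$p+q-1$ are unconstrained, as they lie in $I$. Write $f(x)=s^py_0+t^qz_0$,
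where $s^py_0$ collects the monomials divisible by $s^p$. For $b\in\CC$ set
\[
y=y_0+bt^q,\quad z=z_0-bs^p,\quad g_0=f(x),\quad g_1=s^py,\quad g_2=t^qz.
\]
Then $g_0=g_1+g_2$. Let $T$ be the variety of pairs $(x,b)$. For general
$x$, the series $g_0$ is divisible by neither $s$ nor $t$, so each of its
prime factors divides $g_1$ for at most one $b$. Thus $(g_1,g_2)$ is
$\frn$-primary at a general point of $T$.

After replacing $T$ by a smooth variety \'etale over it, the minimal
principalizations of these ideals form a family $\cS'\to T$ as in \S1. Let
$\Sigma$ be the set of $a\in\CC\setminus\{0,-1\}$ such that $g_1/g_2$ is
identically equal to $a$ on some divisor $\cF_j$. Put $u_a=g_1-ag_2$ for
$a\in\Sigma$, and $n=1+|\Sigma|$. We call $g_0,g_1,g_2$ and the $u_a$ the
\emph{marked members} of the pencil. Fix a general $\tau\in T$, with surface
$S'$. If $g$ is a general member of the pencil, then
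$L_g=(g_1,g_2)\cdot\OO_{S'}$.

\smallskip
\emph{Step 2: vanishing.}
Let $H$ be the list of functions $x_1,\dots,x_d,y,z,(u_a)_{a\in\Sigma}$.
Together with $s$ and $t$, they satisfy the $n$ relations
\[
f(x)-s^py-t^qz=0,\qquad u_a-s^py+at^qz=0.
\]
The Jacobian matrix of these relations defines a map
\[
\Phi:\ L_s\oplus L_t\oplus\bigoplus_{h\in H}L_h\lra L_g^{\oplus n}.
\]
At any point of $S'$, all the marked members but at most one generate
$L_g$. Evaluating $\Phi$ on the sections $h\in H^0(L_h)$, we see that it is
surjective already on $\bigoplus_{h\in H}L_h$.

A logarithmic vector field $\theta$ on $\cS'$ gives the section
$(\theta(s),\theta(t),(\theta(h))_h)$ of $\ker\Phi$. We put
$\cT=\ker\Phi/\Theta$. By \eqref{lift}, every $\partial\in T_\tau T$ defines
a global section of $\cT$. We claim that $H^1(\cT)=0$.

Work at the generic point of a curve $F_j$. There each $L_h$, including
$L_s$ and $L_t$, is generated by $h$, so a section of $\ker\Phi$ can be
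written as $(\lambda_hh)$. Each marked member is a monomial in our
functions, and so acquires a weight that is linear in the $\lambda_h$. The
sections for which all these weights agree form a subbundle of corank one
in $\ker\Phi$. It is generated by constant vectors $(\lambda_h)$, and these
define global sections. A section generates the quotient line bundle as soon
as the difference of two weights is a unit. For the section given by
$\theta$, such a difference is $\theta(\psi)/\psi$, where $\psi$ is the ratio
of two marked members.

If $g_1/g_2$ is non-constant on $\cF_j$, take $\psi=g_1/g_2$. Otherwise, the
choice of $\Sigma$ provides a ratio $\psi$ of non-zero order along $\cF_j$.
In either case, since the characteristic is zero, $\theta(\psi)/\psi$ is a
unit for some logarithmic vector field $\theta$ on $\cS'$. The claim now
follows from \eqref{lift} and Lemma~\ref{vanishing}.

\smallskip
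\emph{Step 3: the index.}
Consider the complex of $R$-modules
\begin{equation}\label{complex}
H^0(\cT)\stackrel{\rho}{\lra}\bigoplus_{h\in H}R\lra R^{\oplus n}.
\end{equation}
Here $\rho$ sends $(\dot s,\dot t,(\dot h))$ to
$(\dot h-\dot s\,\partial_sh-\dot t\,\partial_th)_h$, and the second map is
the Jacobian matrix with $s,t$ held fixed. Let $h_0,h_1,h_2$ be the lengths
of the homology modules, from left to right.

The sheaf $\cT$ is an extension of $\cQ=(L_s\oplus L_t)/\Theta$ by the kernel
of the surjection $\bigoplus_{h\in H}L_h\to L_g^{\oplus n}$. By
Lemma~\ref{free} and \eqref{HD},
\[
\chi(\cQ)=\varphi-(\ell(s)-1)-(\ell(t)-1)=\varphi',
\]
where $\varphi'$ is the number of free centers not on the strict transforms
of the axes. Since $H^1(\cT)=H^1(\OO_{S'})=0$, the additivity of Euler
characteristics gives
\[
h_1-h_0-h_2=\sum_{h\in H}\ell(h)-n\cdot\ell(g)-\varphi'.
\]

The kernel of the second map in \eqref{complex} is identified with
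\[
N=\{(\xi,\eta,\zeta)\in R^{\oplus(d+2)}\mid df(\xi)=s^p\eta+t^q\zeta\},
\]
and its cokernel is $R/(I+df(R^{\oplus d}))$. So the projection of $N$ to
$R^{\oplus d}$ has colength $pq-h_2$. The kernel of this projection is
generated by $(0,t^q,-s^p)$, which is the image under $\rho$ of the section
given by $\partial/\partial b$. Hence the projection $M$ of
$\operatorname{im}\rho$ to $R^{\oplus d}$ has colength $pq-h_2+h_1$.

As in \S2, the module $M$ contains the tangent vectors to our family of
tuples $x$, and therefore also $\frn^{p+q-1}R^{\oplus d}$. Thus
$\codim(C)\geq\ell(R^{\oplus d}/M)$. Since $\ell(u_a)\geq\ell(g)$, we obtain
\begin{equation}\label{index}
\codim(C)\geq pq+\sum_i\ell(x_i)+\ell(y)+\ell(z)-\ell(g)-\varphi'.
\end{equation}

\smallskip
\emph{Step 4: discarding the non-toric centers.}
Blow up first those centers that are fixed by the torus scaling $s$ and $t$.
This gives a toric surface $S''$. The other centers lie over finitely many
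points $w\in S''$, each lying on a single exceptional curve and on neither
axis. The number $\varphi'$ counts the free centers among them. By
\eqref{HD}, the right side of \eqref{index} is $pq$ plus a sum over the
centers. We show that the centers over each $w$ contribute a non-negative
amount.

One of $g_1,g_2$, say $g_1$, has the same order as $g$ along the exceptional
curve through $w$. The strict transform of $y$ at $w$ then belongs to the
weak transform of the ideal $(g_1,g_2)$. By the comparison following
\eqref{HD}, applied at $w$, the contribution to $\ell(y)$ is at least the
contribution to $\ell(g)$.

Next let $o$ be a free center over $w$. One of $g_0,g_2$ has the same order
as $g$ along the unique exceptional curve through $o$. Since $o$ is a base
point of the pencil, the strict transform of that member passes through $o$.
So $o$ contributes at least $1$ to $\sum\ell(x_i)+\ell(z)$, which makes up
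for its contribution to $\varphi'$.

Let $J_i,J_y,J_z,J_g$ be the ideals $H^0(S'',L_h)$, formed on $S''$, for
$h=x_i,y,z,g$. They are monomial and integrally closed, and we have shown
that
\[
\codim(C)\geq pq+\sum_i\ell(R/J_i)+\ell(R/J_y)+\ell(R/J_z)-\ell(R/J_g).
\]
Since $s^pJ_y+t^qJ_z\subseteq I\cap J_g$, we have
\[
\ell\big(R/(I\cap J_g)\big)\leq pq+\ell(R/J_y)+\ell(R/J_z).
\]
Hence $\codim(C)\geq\sum\ell(R/J_i)+\ell((J_g+I)/I)$. Finally
$\prod J_i^{e_i}\subseteq J_g$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Put $D=\sum e_i^2$. By Proposition~\ref{exact} and \eqref{lctjets}, it is
enough to show that
\begin{equation}\label{asymp}
\frac{2pq}{1+D}\leq c(p,q)\leq\frac{2pq}{1+D}+O(p+q).
\end{equation}
For the upper bound, let $J_i$ be generated by the monomials $s^at^b$ with
$a/p+b/q\geq2e_i/(1+D)$. Up to $O(p+q)$, the two terms in
Proposition~\ref{exact} are at most $2Dpq/(1+D)^2$ and $2pq/(1+D)^2$.

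For the lower bound, take any $J_i$ as in the proposition, with Newton
polygons $P_i$. The product $J=\prod J_i^{e_i}$ is integrally closed
\cite[Appendix 5]{ZS}, and its Newton polygon is $P=\sum e_iP_i$. Write
$\covol$ for the area of the complement in the positive quadrant. We have
$\covol(P_i)\leq\ell(R/J_i)$, and Teissier's inequality \cite{Te} says that
$\covol(P)^{1/2}\leq\sum e_i\covol(P_i)^{1/2}$. By Cauchy--Schwarz,
\[
\sum_i\ell(R/J_i)\geq\covol(P)/D.
\]
Let $B=[0,p]\times[0,q]$. Rounding coordinates up shows that
$\ell((J+I)/I)\geq\area(P\cap B)-p-q$. We claim that
\begin{equation}\label{convex}
\covol(P)/D+\area(P\cap B)\geq2pq/(1+D).
\end{equation}

Rescale the axes so that $p=q=1$. If $(1,1)$ is not interior to $P$, a line
through this point shows that $\covol(P)\geq2$, and we are done. Otherwise
let $(1-u,1)$ be the leftmost point of $P$ on the top edge of $B$, and let
$(1,1-v)$ be the lowest point of $P$ on the right edge. By convexity, the
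part of $P$ below the line through these two points lies in $B$. Call its
area $\eta$, and put $\kappa=\sqrt{uv}$. Then
\[
\area(P\cap B)=\frac{\kappa^2}{2}+\eta,\qquad
\covol(P)\geq\frac{(u+v-uv)^2}{2uv}-\eta\geq\frac{(2-\kappa)^2}{2}-\eta.
\]
Since $D\geq1$, and the minimum of $(2-\kappa)^2/2D+\kappa^2/2$ is
$2/(1+D)$, this proves \eqref{convex}.

Thus $c(p,q)\geq2pq/(1+D)-p-q$. Apply this to $(kp,kq)$, use
\eqref{divisible}, and let $k\to\infty$. This gives the lower bound in
\eqref{asymp}.
\end{proof}

\medskip
\noindent\textit{Arbitrary subschemes.}
We end by comparing wedges with their restrictions to lines.

\begin{proof}[Proof of Theorem~\ref{ThmD}]
Let $C$ be a component of $\Cont^{\geq m}(\fra)$. It is invariant under the
connected group $\operatorname{Aut}(R)$. Restrict the wedges in $C$ to a line
through the origin, and take the closure. We obtain an irreducible cylinder
$W$ of arcs, which is independent of the line and invariant under
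reparametrization. Its arcs have order at least $m$ along $\fra$, so
$\codim(W)\geq cm$ by \eqref{Mustata}.

Let $d-n_j$ be the dimension of the general fibre of the map from the
$j$-jets of $W$ to its $(j-1)$-jets, where there is a single $(-1)$-jet. Then
$\sum n_j=\codim(W)$. A binary form of degree $j$ is determined by its
restrictions to $j+1$ distinct lines. So the corresponding general fibre for
$C$ has dimension at most $(j+1)(d-n_j)$. Since $0\leq n_j\leq d$, we get
\begin{equation}\label{lines}
\codim(C)\geq\sum_{j\geq0}(j+1)n_j\geq\frac{(\sum n_j)^2}{2d}
\geq\frac{c^2m^2}{2d}.
\end{equation}
This is the first inequality. As $(s^k,t^k)\subseteq\frn^k$, it implies
$c(k,k)\geq c^2k^2/2d$. Taking $k=pq$ and using \eqref{divisible} and
\eqref{lctjets} gives the second.

Suppose now that $d=2$, and let $\lambda$ be the infimum in the statement.
Given $w$ with $w(\fra)>0$, the wedges whose coordinates have orders at least
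$mw_i/w(\fra)$ lie in $\Cont^{\geq m}(\fra)$. Hence the upper limit is at
most $\lambda$. It remains to prove that $\codim(C)\geq\lambda m^2/2$.

Let $v$ be the valuation defined by $W$, so that $v(\fra)\geq m$. It is a
multiple of a divisorial valuation, and its log discrepancy satisfies
$A(v)\leq\codim(W)$ (see \cite{ELM}, \cite{dFEI}). If $v$ is $k$ times the
order along a curve, then $v$ is monomial with weights $(k,0)$. Since
$n_j\geq1$ for $j<k$, we conclude by the first inequality in \eqref{lines}.

Otherwise $v$ is centered at a point. Let $b$ be its value on the maximal
ideal. Then $n_j=2$ for $j<b$, and invariance under reparametrization gives
$n_j\leq1$ for $j\geq b$. By \eqref{lines},
\[
2\codim(C)\geq b^2+(A(v)-b)^2.
\]
Put $\nu=v/b$. We use the valuative tree, as in \cite[Chapter 3]{FJ}. Let
$\alpha$ denote skewness, and let $w$ be the largest valuation of
multiplicity one with $w\leq\nu$. It is monomial, with weights $(1,\beta)$
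where $\beta=\alpha(w)\geq1$. Write $\alpha(\nu)=\theta\beta$, so that
$\theta\geq1$.

For irreducible $h$ one has $\nu(h)=\ord(h)\cdot\alpha(\nu\wedge\nu_h)$,
whence $\nu\leq\theta w$. The log discrepancy is $2$ plus the integral of
multiplicity with respect to skewness, whence
$A(\nu)-1\geq(2\theta-1)\beta$. Therefore
\[
1+(A(\nu)-1)^2\geq1+(2\theta-1)^2\beta^2\geq\theta^2(1+\beta^2)
\geq\lambda\,\theta^2w(\fra)^2\geq\lambda\,\nu(\fra)^2.
\]
Multiplying by $b^2$ completes the proof.
\end{proof}

\end{document}
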